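\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\smod}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\modone}{\operatorname{mod}_{\leq 1}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
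\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\LL}{\mathsf{LCA}_{\Lambda}}
\newcommand{\Lad}{\mathsf{LCA}_{\Lambda,\mathrm{ad}}}
\newcommand{\Lcg}{\mathsf{LCA}_{\Lambda,\mathrm{cg}}}
\newcommand{\Lone}{\mathsf{LCA}_{\Lambda,\leq 1}}
\newcommand{\LC}{\mathsf{LCA}_{\Lambda,\mathsf{C}}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\Dbinf}{\mathsf{D}^{\mathsf{b}}_\infty}
\newcommand{\inflation}{\rightarrowtail}
\newcommand{\deflation}{\twoheadrightarrow}

\title[Locally Compact Modules over Arithmetic Algebras]{$K$-Theory of Locally Compact Modules over Arithmetic Algebras of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally compact modules, $K$-theory, exact category, Wiesend class group}
\subjclass[2020]{19F05, 22B05; 11R37, 18E35}

\begin{document}

\begin{abstract}
We determine all localizing invariants of the category of locally compact modules over any algebra which is finite over a commutative ring essentially of finite type over $\mathbb{Z}$. The answer is a fiber sequence which specializes to the known ones for orders and for semisimple $\mathbb{Q}$-algebras, but needs no assumption on dimension, characteristic or semisimplicity. For a finitely generated commutative ring, we express the $K$-theory through finite, global and local fields. Its first $K$-group is Wiesend's id\`ele class group from higher-dimensional class field theory, plus an explicit transcendental summand.
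\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a localization of a finitely generated commutative ring, and let $\Lambda$ be an $R$-algebra which is finitely generated as an $R$-module. We call $\Lambda$ an \emph{arithmetic algebra}. Let $\LL$ be the exact category of locally compact right modules over the discrete ring $\Lambda$. Call such a module \emph{adelic} if it has no nonzero compact submodule and no proper open submodule, and let $\Lad$ be the category of adelic modules. Finally, $\modone(\Lambda)$ consists of the finitely generated $\Lambda$-modules $N$ such that the residue field $\kappa(\fp)$ is finite or global for every $\fp\in\operatorname{Supp}_R N$. When $R$ is finitely generated, this just says that $\dim\operatorname{Supp}_R N\leq 1$.

\begin{theorem}\label{theorem:Main}
Let $\Lambda$ be an arithmetic algebra and let $K$ be a localizing invariant with values in a stable $\infty$-category. There is a canonical fiber sequence
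\[K(\modone(\Lambda))\to K(\Lad)\to K(\LL).\]
The second map comes from the inclusion. The first comes from the exact functor which sends $N$ to the unique adelic module $H(N)$ receiving a proper morphism $N\to H(N)$ with cocompact image.
\end{theorem}

For finitely generated $R$ the terms can be made explicit. A \emph{place at infinity} $v$ of $R$ is a prime ideal $\fp$ together with an equivalence class of absolute values on $\kappa(\fp)$ which are unbounded on $R/\fp$ and have a locally compact completion $F_v$. We call $v$ \emph{algebraic} if $\dim R/\fp=1$, and \emph{transcendental} otherwise. Let $X_i$ be the set of primes with $\dim R/\fp=i$. Wiesend's class group of $\Spec R$ (see \cite{Wiesend} and \cite[\S7]{KerzSchmidt}) is
\[\mathcal{C}(R)=\coker\Big(\bigoplus_{\fp\in X_1}\kappa(\fp)^\times\to\bigoplus_{\fm\in X_0}\bZ\ \oplus\bigoplus_{v\text{ algebraic}}F_v^\times\Big),\]
where a function is sent to its divisor and to its images in the completions of $\kappa(\fp)$.

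\begin{theorem}\label{theorem:Explicit}
Assume that $R$ is finitely generated and that $K$ is non-connective $K$-theory. Let $v$ run over the places at infinity of $R$.
\begin{enumerate}
\item There is an equivalence $K(\Lad)\simeq\bigoplus_v K(\smod(\Lambda\otimes_R F_v))$.
\item There is a fiber sequence
\[\bigoplus_{\fp\in X_1}K(\kappa(\fp))\to\bigoplus_{\fm\in X_0}\Sigma K(\kappa(\fm))\oplus\bigoplus_v K(F_v)\to K(\LCA_R).\]
\item We have $K_i(\LCA_R)=0$ for $i<0$, and
\[K_1(\LCA_R)\cong\mathcal{C}(R)\oplus\bigoplus_{v\ \mathrm{transcendental}}F_v^\times.\]
\end{enumerate}
\end{theorem}

If $\Spec R$ is regular, connected and flat over $\bZ$, then the quotient of $\mathcal{C}(R)$ by its identity component is $\pi_1^{\mathrm{ab}}(\Spec R)$, by the reciprocity law of Wiesend and Kerz--Schmidt \cite{KerzSchmidt}. Thus the link between locally compact modules and class field theory persists in every dimension.

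Localizing invariants are meant as in \cite{BGT}, except that they need not preserve filtered colimits. For an exact category $\mathcal{E}$, we abbreviate $K(\Dbinf(\mathcal{E}))$ to $K(\mathcal{E})$. We use $\Mod$ and $\smod$ for all modules and for finitely generated modules. Modules are taken in a fixed universe; the proofs apply equally to second-countable modules.

The subject starts with Clausen's computation for $\Lambda=\bZ$ in \cite{Clausen}. Braunling extended it to rings of integers \cite{BraunlingIntegers} and to orders in semisimple $\mathbb{Q}$-algebras \cite{BraunlingETNC}. Our point of departure is the short proof of the latter result by Braunling, Henrard and van Roosmalen \cite{BHR}. Adelic fiber sequences are also known for number fields \cite{ArndtBraunling}, for semisimple $\bQ$-algebras \cite{BHRIdele}, and for rings of $S$-integers in number fields \cite{BraunlingDual}. Matsukawa \cite{Matsukawa} has recently used the sequence of \cite{BHRIdele} to compare a central simple algebra with its center. All of these rings are arithmetic algebras lying inside a finite-dimensional semisimple $\bQ$-algebra. The paper \cite{BraunlingDual} treats finite and local fields as well; local fields lie outside our setting. We know of no earlier theorem of this kind in dimension greater than one, even for $\bZ[t]$. The introduction of \cite{BraunlingDual} does refer to separate computations, which we have not seen, showing that the duality studied there requires more than plain local compactness in higher dimension.

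Several ideas are borrowed. Killing the compact and the discrete modules by two Eilenberg swindles goes back to \cite{Clausen}, where it is credited to Lurie. The passage through compactly generated modules is from \cite{BraunlingIntegers,BraunlingETNC}, and the exact functor taking the discrete part of a module is modeled on \cite{BHR}. For group rings of finitely generated abelian groups, close relatives of Theorem \ref{theorem:Structure} and Lemmas \ref{lemma:Closed} and \ref{lemma:Local} are due to Cornulier \cite{Cornulier}. Like his work, our proof of Theorem \ref{theorem:Structure} draws on Willis's theory, here in the form of minimizing subgroups \cite{Willis}.

Theorems \ref{theorem:Main} and \ref{theorem:Explicit} are proved in \S\ref{section:KTheory}. Over an order, vector modules are injective, and every finitely generated module is a lattice in one of them up to a finite kernel. Both properties fail for adelic modules over $\bZ[t]$. The first is replaced by an extension property of Artin--Rees type (Proposition \ref{proposition:Extension}). The second is replaced by a description of the modules $M$ for which $H(M)$ exists (Theorem \ref{theorem:Hull}). These form a Serre subcategory $\Lone$ with the same localizing invariants as $\Lad$, and we identify the derived quotient of $\LL$ by it with that of $\Mod\Lambda$ by $\modone(\Lambda)$.

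\section{Serre subcategories of exact categories}

We collect the categorical input. A full additive subcategory of an exact category is a \emph{Serre subcategory} if it contains the middle term of a conflation precisely when it contains both outer terms. The following is a special case of \cite[Theorem~12.1]{Keller} and its dual.

\begin{theorem}\label{theorem:Keller}
Let $\mathcal{A}$ be a Serre subcategory of an idempotent complete exact category $\mathcal{E}$. The functor $\Db(\mathcal{A})\to\Db(\mathcal{E})$ is fully faithful under either of the following conditions.
\begin{enumerate}
\item For every inflation $X\inflation Y$ with $X\in\mathcal{A}$, there is a morphism $Y\to X'$ with $X'\in\mathcal{A}$ such that $X\to X'$ is an inflation.
\item For every deflation $Y\deflation Z$ with $Z\in\mathcal{A}$, there is a morphism $Z'\to Y$ with $Z'\in\mathcal{A}$ such that $Z'\to Z$ is a deflation.
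\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollary:Discrete}
The functor $\Db(\modone(\Lambda))\to\Db(\Mod\Lambda)$ is fully faithful. Its essential image consists of the complexes with cohomology in $\modone(\Lambda)$.
\end{corollary}

\begin{proof}
The ring $\Lambda$ is noetherian, and $\smod\Lambda\subseteq\Mod\Lambda$ satisfies condition (2). Let $X\subseteq Y$ be finitely generated with $X\in\modone(\Lambda)$, and put $I=\operatorname{Ann}_R X$. By the Artin--Rees lemma, $X$ embeds in $Y/I^kY\in\modone(\Lambda)$ for large $k$. Hence $\modone(\Lambda)\subseteq\smod\Lambda$ satisfies condition (1). The description of the image follows by truncation.
\end{proof}

Equivalences and exact sequences of stable $\infty$-categories can be detected on homotopy categories \cite[\S5.1]{BGT}. In particular, a localizing invariant takes Verdier sequences to fiber sequences. By additivity, it vanishes on every exact category with exact countable sums or exact countable products.

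\section{Structure theory of locally compact modules over an arithmetic algebra}

For any ring, the locally compact Hausdorff modules form a quasi-abelian category, with closed embeddings as inflations and open surjections as deflations; this is inherited from the case of $\bZ$ in \cite{HoffmannSpitzweck}. Besides Pontryagin duality, we use two classical facts (see \cite{Moskowitz}). Every locally compact abelian group has an open subgroup $\bR^d\oplus C$ with $C$ compact, and $\bR^d$ is injective and projective in $\LCA_\bZ$. Recall also that a proper morphism $f\colon M\to N$ has compact kernel and closed image, and that $M/\ker f\cong f(M)$ topologically.

Replacing $R$ by a ring surjecting onto it does not affect Theorem \ref{theorem:Main}. We therefore assume that $R=P_{n+1}$, where
\[P_j=\bZ[t_1,\dots,t_j]\quad(0\leq j\leq n),\qquad P_{n+1}=S^{-1}P_n\]
for a multiplicative subset $S\subseteq P_n$. Note that $S$ is countable.

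\subsection{Rigid modules and hulls}

\begin{definition}
The following notions make sense over any ring.
\begin{enumerate}
\item An \emph{isogeny} is a proper morphism with cocompact image.
\item A module $V$ is \emph{rigid} if $\Ext^i(C,V)=0=\Ext^i(V,D)$ for $i=0,1$, all compact $C$ and all discrete $D$. The conditions for $i=0$ say that $V$ is adelic.
\item A \emph{hull} of $M$ is an isogeny from $M$ to a rigid module.
\item A module is \emph{quasi-adelic} if all its open submodules have finite index.
\end{enumerate}
\end{definition}

Isogenies are closed under composition. Quotients and open submodules of quasi-adelic modules are quasi-adelic. Any two open quasi-adelic submodules of a module are commensurable, that is, their intersection has finite index in both.

\begin{lemma}\label{lemma:Rigid}
Let $V$ be rigid over a ring $P$.
\begin{enumerate}
\item Every isogeny $M\to N$ induces a bijection $\Hom(N,V)\to\Hom(M,V)$. In particular, hulls are unique and functorial.
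\item Let $P$ be commutative and $\Lambda'$ a $P$-algebra. If the action on $V$ extends to $\Lambda'$, then $V$ is rigid over $\Lambda'$. If $M\in\LCA_{\Lambda'}$ has a hull over $P$, then it has one over $\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isogeny is a deflation with compact kernel followed by an inflation with compact cokernel. So (1) follows from the exact sequences for $\Hom$ and $\Ext^1$.

In (2), $V$ is clearly adelic over $\Lambda'$. A conflation $D\inflation X\deflation V$ over $\Lambda'$ with $D$ discrete has a $P$-linear section $\psi$. For $\lambda\in\Lambda'$, the map $x\mapsto\psi(x\lambda)-\psi(x)\lambda$ is a $P$-linear morphism $V\to D$, hence zero. Thus $\psi$ is $\Lambda'$-linear. The argument for $\Ext^1(C,V)$ is dual. Finally, by (1), the action of $\Lambda'$ on $M$ extends to a hull taken over $P$.
\end{proof}

\begin{lemma}\label{lemma:Commensurable}
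Let $M$ be a locally compact module over a ring $P$, and let $L\subseteq M$ be an open submodule with a surjective hull $h\colon L\to V$.
\begin{enumerate}
\item Every open submodule $L'\subseteq L$ satisfies $h(L')=V$ and has finite index.
\item Every open submodule commensurable with $L$ has a surjective hull with target $V$.
\item Let $P$ be commutative, and suppose $M\in\LCA_{\Lambda'}$ for a $P$-algebra $\Lambda'$. Then $(L+L\lambda)/L$ is finite for all $\lambda\in\Lambda'$. Moreover, the action on $V$ extends to $\Lambda'$ in such a way that $h$ extends to a $\Lambda'$-linear morphism $L\Lambda'\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $h$ is open, so $h(L')=V$. Hence $L=L'+\ker h$, and $L/L'$ is compact and discrete.

(2) Let $L'$ be such a submodule. Restrict $h$ to $L\cap L'$, and extend it to $L'$ by Lemma \ref{lemma:Rigid}. The result is surjective by (1), and it is proper on each of the finitely many cosets of $L\cap L'$.

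(3) The module $(L+L\lambda)/L$ is a discrete quotient of $L$, so it is finite. Thus $L\Lambda'$ is a directed union of $P$-modules containing $L$ with finite index. By Lemma \ref{lemma:Rigid}, we get
\[\Hom_P(L\Lambda',V)\cong\Hom_P(L,V)\cong\End_P(V).\]
So $h$ extends uniquely to $L\Lambda'$, and each $\lambda$ induces a unique compatible endomorphism of $V$.
\end{proof}

\subsection{The Structure Theorem}

Put $S_j=\{t_j^{-k}\mid k\geq0\}$ for $1\leq j\leq n$, and $S_{n+1}=S$. In both cases $\sigma^{-1}\in P_j$ for $\sigma\in S_j$.

\begin{definition}
A \emph{block of type $0$} is a group $\bR^d$. For $1\leq j\leq n+1$, a \emph{block of type $j$} is a locally compact $P_j$-module $A$ on which the elements $\sigma^{-1}$, for $\sigma\in S_j$, act as topological automorphisms, and which has a compact open $P_{j-1}$-submodule $B$ with
\[\sigma B\subseteq B\quad(\sigma\in S_j),\qquad\bigcap_{\sigma\in S_j}\sigma B=0,\qquad\bigcup_{\sigma\in S_j}\sigma^{-1}B=A.\]
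A module over a $P_j$-algebra is a block of type $j$ if it is one over $P_j$.
\end{definition}

By compactness, the $\sigma B$ form a neighborhood basis of zero. For example, if $n=0$ and $R=\bQ$, then the finite ad\`eles are a block of type $1$.

\begin{lemma}\label{lemma:Blocks}
A block $A$ of type $j$ is rigid over $P_j$. If a $P_{j-1}$-module $A'$ is a block of type $i<j$, then all $P_{j-1}$-linear morphisms $A\to A'$ and $A'\to A$ vanish.
\end{lemma}

\begin{proof}
The case $j=0$ is classical, so let $j\geq1$. The Pontryagin dual of $A$ is a block of type $j$, with $B^\perp$ in place of $B$. It therefore suffices to check the conditions involving discrete modules. An open $P_j$-submodule contains some $\sigma B$, hence all of $A$.

Let $X\deflation A$ have discrete kernel $D$. It is a local isomorphism, so after replacing $B$ by some $\sigma B$ there is a continuous additive section $\psi\colon B\to X$. For each of the finitely many variables $t_i$ of $P_j$, the map $b\mapsto\psi(t_ib)-t_i\psi(b)$ is defined near zero, is continuous and has values in $D$. So it vanishes near zero. Shrinking $B$ again, we may assume that $\psi$ is $P_{j-1}$-linear and, if $j\leq n$, that $\psi(b)=t_j\psi(t_j^{-1}b)$ for $b\in B$. In either case
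\[\psi(b)=\sigma^{-1}\psi(\sigma b)\qquad(b\in B,\ \sigma\in S_j).\]
Hence $\sigma^{-1}b\mapsto\sigma^{-1}\psi(b)$ is a well-defined continuous $P_j$-linear section $A\to X$.

For the last claim, $A'$ is adelic over $P_{j-1}$, whereas $A$ is a union of compact $P_{j-1}$-submodules and has arbitrarily small open ones.
\end{proof}

\begin{theorem}[Structure Theorem]\label{theorem:Structure}
Every $M\in\LL$ has an open submodule $U$ and a compact submodule $C\subseteq U$ such that
\[U/C\cong A_0\oplus\dots\oplus A_{n+1}\]
in $\LL$, where $A_j$ is a block of type $j$.
\end{theorem}

\begin{proof}
We first prove the statement for $P_j$-modules, with blocks of types at most $j$, by induction on $j$. The case $j=0$ is classical. Let $j\geq1$, $P=P_{j-1}$ and $M\in\LCA_{P_j}$. By induction and Lemmas \ref{lemma:Rigid} and \ref{lemma:Blocks}, some open $P$-submodule $L$ has a surjective hull $h\colon L\to V$, where $V$ is a sum of blocks of types less than $j$. By Lemma \ref{lemma:Commensurable}, we may replace $L$ by any commensurable open $P$-submodule.

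We claim that, for a suitable $L$ and $U=LP_j$, there is a block $A\supseteq B$ of type $j$ and a $P_j$-linear morphism $g\colon U\to A$ with dense image and $g^{-1}(B)=L$.

Let $j=n+1$. Then $U=\bigcup_{s\in S}s^{-1}L$, and each $sL$ is open, hence of finite index in $L$. Put
\[A=\varprojlim_s U/sL,\qquad B=\varprojlim_s L/sL.\]
An element $s'\in S$ induces isomorphisms $U/sL\to U/s'sL$. So it is a topological automorphism of $A$, with $s'B=\ker(A\to U/s'L)$. The claim follows.

Let $j\leq n$ and $t=t_j$. Choose $L$ in its commensurability class such that $d(L)=[L+tL:L]$ is minimal. For $k\geq0$, put
\[L_k=L+tL+\dots+t^kL,\qquad L_{-k}=\{x\in M\mid x,tx,\dots,t^kx\in L\}.\]
These are open $P$-submodules commensurable with $L$, their union is $U$, and $tL_k\subseteq L_{k+1}$ for all $k\in\bZ$. Write $G_k=L_{k+1}/L_k$.
\begin{itemize}
\item For $k\geq0$ we have $L_{k+1}=L_k+tL_k$. So $t\colon G_{k-1}\to G_k$ is surjective, and $|G_k|=d(L_k)$.
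\item For $k\leq0$ we have $L_{k-1}=\{x\in L_k\mid tx\in L_k\}$. So $t\colon G_{k-1}\to G_k$ is injective, and $|G_{k-1}|=d(L_k)$.
\end{itemize}
Thus $|G_k|\leq|G_0|=d(L)$ for all $k$, and minimality forces equality. All maps $G_{k-1}\to G_k$ are therefore bijective, and so are the maps $t\colon U/L_k\to U/L_{k+1}$. Put $A=\varprojlim_k U/L_{-k}$ and $B=\varprojlim_k L/L_{-k}$. Then $t$ is a topological automorphism of $A$, and $t^kB=\ker(A\to U/L_k)$ for all $k\in\bZ$. This proves the claim.

By Lemma \ref{lemma:Commensurable}(3), $h$ extends to a $P_j$-linear morphism $U\to V$. The blocks of $V$ are $P_j$-submodules by Lemma \ref{lemma:Blocks}. Consider
\[f=(h,g)\colon U\to V\oplus A.\]
The preimage of the open subgroup $V\oplus B$ is $L$, and $f$ is proper on $L$. Since a compact set meets only finitely many cosets of $V\oplus B$, the map $f$ is proper. In particular, its image is closed. By Lemma \ref{lemma:Commensurable}(1), we have $h(g^{-1}(\sigma B))=V$ for all $\sigma\in S_j$, so the image contains $V\oplus0$. As $g$ has dense image, $f$ is surjective. This completes the induction.

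Now let $M\in\LL$. Choose an open $R$-submodule $L$ with a surjective hull onto a sum of blocks $V$. As $\Lambda$ is finite over $R$, Lemma \ref{lemma:Commensurable}(3) shows that $L$ has finite index in $U=L\Lambda$, and gives a proper $\Lambda$-linear surjection $U\to V$. The blocks are $\Lambda$-submodules by Lemma \ref{lemma:Blocks}.
\end{proof}

\begin{corollary}\label{corollary:Structure}
Every adelic $\Lambda$-module is a sum of blocks, hence rigid. A $\Lambda$-module is quasi-adelic if and only if it has a surjective hull. The module $U$ of Theorem \ref{theorem:Structure} is quasi-adelic over both $\Lambda$ and $R$.
\end{corollary}

\begin{proof}
If $M$ is adelic, then $U=M$ and $C=0$. If $M$ is quasi-adelic, then $U$ has finite index. Now use Lemmas \ref{lemma:Rigid}, \ref{lemma:Commensurable} and \ref{lemma:Blocks}.
\end{proof}

Being defined by the vanishing of $\Hom$-groups, $\Lad$ is closed under extensions and summands in $\LL$. We give it the induced exact structure.

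\subsection{Submodules of adelic modules}

\begin{lemma}\label{lemma:Closed}
Let $X$ be a closed submodule of an adelic module $V$. There is a conflation $W\inflation V\deflation V''$ of adelic modules such that $X\subseteq W$ and $W/X$ is compact. In particular, a module with a proper morphism to an adelic module has a hull.
\end{lemma}

\begin{proof}
The quotient $V/X$ is quasi-adelic, so it has a surjective hull $V/X\to V''$. Let $W$ be the kernel of $V\to V''$. Then $W/X$ is compact, and $W$ has no nonzero compact submodule. For discrete $D$, the exact sequence $\Hom(V,D)\to\Hom(W,D)\to\Ext^1(V'',D)$ gives $\Hom(W,D)=0$.
\end{proof}

\begin{lemma}\label{lemma:Lattice}
Every discrete submodule $\Gamma$ of a quasi-adelic module lies in $\modone(\Lambda)$.
\end{lemma}

\begin{proof}
A proper morphism restricted to $\Gamma$ has finite kernel and discrete image. By Corollary \ref{corollary:Structure}, it thus suffices to prove the following by induction on $j$: if the $P_j$-modules $A_0,\dots,A_j$ are blocks of types $0,\dots,j$, then every discrete submodule $\Gamma$ of their sum lies in $\modone(P_j)$. For $j=0$, this says that discrete subgroups of $\bR^d$ are finitely generated.

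Let $j\geq1$, and write $P=P_{j-1}$ and $V=A_0\oplus\dots\oplus A_{j-1}$. The projections $V\oplus\sigma^{-1}B\to V$ are proper, so $\Gamma\cap(V\oplus\sigma^{-1}B)\in\modone(P)$ by induction. If $j=n+1$, then $\Gamma=S^{-1}(\Gamma\cap(V\oplus B))$ and we are done.

Otherwise, put $t=t_j$ and $\Gamma_k=\Gamma\cap(V\oplus t^kB)$. The maps $t\colon\Gamma_k/\Gamma_{k-1}\to\Gamma_{k+1}/\Gamma_k$ are injective, and these groups have order at most $[tB:B]$. So the maps are bijective for large $k$. Hence $\Gamma$ is generated over $P_j$ by some $\Gamma_k$, and is finitely generated.

It remains to see that $\dim P_j/\fq\leq1$ for each associated prime $\fq$ of $\Gamma$. Embed $P_j/\fq$ in $\Gamma$. The image of $1$ lies in some $\Gamma_k$, so $\fp=\fq\cap P$ has a finite or global residue field. In the first case, $P_j/\fq$ is a quotient of $\kappa(\fp)[t]$. In the second case, $\Gamma_\fp=(\Gamma_0)_\fp$ because $\Gamma/\Gamma_0$ is a union of finite $P$-modules. Then the domain $(P_j/\fq)_\fp$ is finite-dimensional over $\kappa(\fp)$, so $\kappa(\fq)$ is global.
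\end{proof}

\begin{definition}
Let $\Lcg$ (resp.\ $\Lone$) be the full subcategory of those $M\in\LL$ for which $M/U$ lies in $\smod\Lambda$ (resp.\ $\modone(\Lambda)$) for one, hence every, open quasi-adelic submodule $U$. Let $\LC$ be the full subcategory of compact modules.
\end{definition}

\begin{proposition}\label{proposition:Psi}
Let $\mathcal{S}$ be $\smod\Lambda$ or $\modone(\Lambda)$. Then $M\mapsto M/U$ defines an exact functor $\LL\to\Mod\Lambda/\mathcal{S}$. Consequently, $\Lcg$ and $\Lone$ are Serre subcategories of $\LL$.
\end{proposition}

\begin{proof}
Choose an open quasi-adelic $U_M\subseteq M$ for each $M$. A morphism $f\colon M\to N$ gives a roof
\begin{equation}\label{equation:Roof}
M/U_M\leftarrow M/(U_M\cap f^{-1}U_N)\to N/U_N,
\end{equation}
whose left arrow is surjective with finite kernel. This defines a functor, independent of the choices up to canonical isomorphism.

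Let $X\inflation Y\deflation Z$ be a conflation. We may take $U_Z$ to be the image of $U_Y$, and $U_X\subseteq X\cap U_Y$. Then
\[0\to(X\cap U_Y)/U_X\to X/U_X\to Y/U_Y\to Z/U_Z\to0\]
is exact. Its first term is a discrete submodule of the quasi-adelic module $U_Y/U_X$, so it lies in $\mathcal{S}$ by Lemma \ref{lemma:Lattice}. The last claim holds because $\Lcg$ and $\Lone$ are the kernels of the two functors.
\end{proof}

\subsection{An extension property}

We first describe the blocks of type at most $n$ algebraically.

\begin{construction}
Let $\OO$ be either $\bR$, or the one-dimensional noetherian domain $\bZ_p[[u]][u^{-1}]$ regarded as a $\bZ[t_j]$-algebra via $t_j\mapsto u^{-1}$, for some prime $p$ and $1\leq j\leq n$. Put $R_\OO=R\otimes_\bZ\bR$ in the first case and $R_\OO=R\otimes_{\bZ[t_j]}\OO$ in the second. This is a noetherian flat $R$-algebra. Put $\Lambda_\OO=\Lambda\otimes_RR_\OO$.

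An \emph{$\OO$-local module} is a $\Lambda_\OO$-module $N$ of finite length over $\OO$. For $\OO=\bR$, we give it the usual topology. Otherwise, choose a finitely generated $\bZ_p[[u]]$-submodule $B$ with $N=B[u^{-1}]$, and take the $u^kB$ as a neighborhood basis of zero. The topology does not depend on $B$. Since $B$ is killed by a power series with nonzero constant term, $B/uB$ is finite. So $B=\varprojlim B/u^kB$ is compact.
\end{construction}

\begin{lemma}\label{lemma:Local}
\begin{enumerate}
\item Every $\OO$-local module is adelic. The morphisms in $\LL$ between $\OO$-local modules are exactly the $\Lambda_\OO$-linear maps, and they are strict.
\item A block of type $0$ in $\LL$ is $\bR$-local. A block of type $1\leq j\leq n$ is a finite direct sum of $\OO$-local modules, for this $j$ and distinct primes $p$. This decomposition is functorial.
\end{enumerate}
\end{lemma}

\begin{proof}
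The statements for $\bR$ are clear. In the other case, images and submodules of finitely generated $\bZ_p[[u]]$-modules are finitely generated. Hence $\OO$-linear maps are continuous, injective ones are closed embeddings, and surjective ones are open. Conversely, a continuous additive map commuting with $t_j$ is $\OO$-linear, because $\bZ[u]$ is dense in $\bZ_p[[u]]$. A $t_j$-stable subgroup which is open is everything, and one which is compact lies in $\bigcap u^kB=0$. This proves (1).

Let $A\supseteq B$ be a block of type $j$, and put $u=t_j^{-1}$. Then $B=\varprojlim B/u^kB$, and $B/u^kB$ has order $[B:uB]^k$. So $B$ is the product of finitely many pro-$p$ parts $B_p$. Each is a compact $\bZ_p[[u]]$-module with $B_p/uB_p$ finite. It is therefore finitely generated, by the topological Nakayama lemma, and torsion. Thus $A_p=B_p[u^{-1}]$ has finite length over $\OO$. As $A_p=\{a\in A\mid p^ka\to0\}$, the decomposition $A=\bigoplus A_p$ is functorial and stable under $\Lambda$. The action of $\Lambda$ is $\OO$-linear by the density argument above.
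\end{proof}

The next proposition is our substitute for the injectivity of vector modules.

\begin{proposition}\label{proposition:Extension}
Let $Y\in\Lcg$, and let $X\subseteq Y$ be a closed submodule which has a hull. Then there is a morphism from $Y$ to an adelic module whose restriction to $X$ is proper.
\end{proposition}

\begin{proof}
Push out along the hull of $X$. The pushout lies in $\Lcg$ by Proposition \ref{proposition:Psi}, so we may assume that $X$ is adelic. Take $C\subseteq U\subseteq Y$ as in Theorem \ref{theorem:Structure}. Since $X\cap U$ is open in $X$, we have $X\subseteq U$. It suffices to find a morphism which is proper on $U$.

By Lemma \ref{lemma:Local}, $U/C$ is a finite direct sum of modules $A$, each of which is $\OO$-local or a block of type $n+1$. We may treat the summands separately, replacing $Y$ by $Y/\ker(U\to A)$, and then take the product of the resulting morphisms. So we are given a conflation
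\[A\inflation Y\deflation D\]
with $D$ discrete and finitely generated. We need a $\Lambda$-linear map from $Y$ to an adelic module $A'$ which is continuous and proper on the open submodule $A$.

\smallskip\noindent\emph{Case 1: $A$ is $\OO$-local.} Tensor with the flat $R$-algebra $R_\OO$ and push out along $A\otimes_RR_\OO\to A$. This gives an exact sequence of $\Lambda_\OO$-modules
\[0\to A\to Y'\to D\otimes_RR_\OO\to0\]
and a map $Y\to Y'$ which is the identity on $A$. The module $Y'$ is finitely generated over $R_\OO$. Let $I=\operatorname{Ann}_{R_\OO}A$. Then $R_\OO/I\subseteq\End_\OO(A)$ has finite length over $\OO$, so $A'=Y'/I^kY'$ is $\OO$-local. For large $k$, the map $A\to A'$ is injective by the Artin--Rees lemma. It is a closed embedding by Lemma \ref{lemma:Local}.

\smallskip\noindent\emph{Case 2: $A\supseteq B$ is a block of type $n+1$.} Write $P=P_n$. We proceed in three steps.

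\emph{Step 1: an integral model.} Multiplying $R$-module generators of $\Lambda$ by a common denominator of their structure constants, we find a module-finite $P$-subalgebra $\Lambda_0$ with $S^{-1}\Lambda_0=\Lambda$. Let $Y_0\subseteq Y$ be the $\Lambda_0$-submodule generated by $B$ and by lifts of finitely many generators of $D$. Then $Y=S^{-1}Y_0$. As $B\Lambda_0$ is compact, $Y_0/B$ is finitely generated over $P$. Hence $(Y_0\cap A)/B$ is finite, and we may replace $B$ by $Y_0\cap A$. Now $B$ is a $\Lambda_0$-module, and $D_0=Y_0/B\subseteq D$ is a finitely generated $P$-module on which $S$ acts injectively.

The primary decompositions of the finite modules $B/sB$ give $B=\prod_{\fm\in T}B_\fm$. Here $T$ is a set of maximal ideals of $P$, and $B_\fm$ is a nonzero compact module over the completion $\widehat{P}_\fm$. Each $\fm\in T$ contains some $s_\fm\in S$. Since $B_\fm/s_\fm B_\fm$ is finite, $B_\fm$ is finitely generated over $\widehat{P}_\fm$ and carries the $\fm$-adic topology. Each $s\in S$ lies in only finitely many $\fm\in T$, by Nakayama's lemma and the finiteness of $B/sB$.

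\emph{Step 2: the construction at $\fm\in T$.} Write $\widehat{P}=\widehat{P}_\fm$. Tensoring and pushing out along $B\otimes_P\widehat{P}\to B_\fm$ gives an exact sequence of $\Lambda_0\otimes_P\widehat{P}$-modules
\[0\to B_\fm\to E\to D_0\otimes_P\widehat{P}\to0\]
and a map $Y_0\to E$ extending the projection $B\to B_\fm$. All three modules are finitely generated over $\widehat{P}$, and $S$ acts injectively on them. So the associated primes of $E$ avoid $S$. For each of them, choose a prime $\fq$ which contains it and is maximal among the primes avoiding $S$.

We claim that $\dim\widehat{P}/\fq=1$; the Baire argument for this is known from \cite{SharpVamos}. The dimension is positive because $s_\fm\notin\fq$. Every height one prime of the compact domain $\widehat{P}/\fq$ contains the nonzero image of an element of $S$, so there are only countably many such primes. They cover the maximal ideal, by the principal ideal theorem. If the dimension were at least two, they would be closed and nowhere dense, contradicting Baire's theorem.

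Let $N_k$ be the kernel of $E\to\bigoplus_\fq(E/\fq^kE)_\fq$, where $\fq$ runs over the finitely many chosen primes. These are $\Lambda_0$-submodules. Since $E$ embeds in $\bigoplus_\fq E_\fq$, Krull's intersection theorem gives $\bigcap_kN_k=0$. Each $s\in S$ acts injectively on $E/N_k$. Its cokernel is finite by the claim, and is zero if $s\notin\fm$.

The finite group $B_\fm/s_\fm B_\fm$ embeds in $E/s_\fm E$, because $s_\fm$ is injective on $E/B_\fm$. By compactness, $\bigcap_k(N_k+s_\fm E)=s_\fm E$. So for large $k$, the module $B'_\fm=E/N_k$ has the property that
\begin{equation}\label{equation:Saturated}
B_\fm/s_\fm B_\fm\to B'_\fm/s_\fm B'_\fm\quad\text{is injective.}
\end{equation}

\emph{Step 3: gluing.} Let $B'=\prod_{\fm\in T}B'_\fm$, a compact $\Lambda_0$-module. Every $s\in S$ acts on it injectively with finite cokernel, since $s$ lies in only finitely many $\fm\in T$. Moreover, $\bigcap_ssB'=0$. Hence $A'=S^{-1}B'$, with $B'$ as an open subgroup, is a block of type $n+1$ in $\LL$. The map $Y_0\to B'$ is continuous on $B$ and extends to a morphism $Y\to A'$.

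To see that $A\to A'$ is proper, it suffices to show that the preimage of $B'$ in $A$ is $B$. Suppose that $a\in A\setminus B$ maps into $B'$. The $P$-module $(Pa+B)/B$ is finite, so after replacing $a$ by a multiple we have $\fm a\subseteq B$ for a maximal ideal $\fm$. Whenever $s\in S$ satisfies $sa\in B$, the class of $sa$ in $B/sB$ is nonzero and killed by $\fm$. This shows that $\fm\in T$, so we can take $s=s_\fm$. The class of $s_\fm a$ is then a nonzero element in the kernel of \eqref{equation:Saturated}, a contradiction.
\end{proof}

\begin{theorem}\label{theorem:Hull}
A module $M\in\LL$ has a hull $M\to H(M)$ if and only if $M\in\Lone$. The functor $H\colon\Lone\to\Lad$ is exact and is left adjoint to the inclusion.
\end{theorem}

\begin{proof}
The Serre subcategory $\Lone$ contains the compact and the adelic modules, so it contains every module with a hull.

For the converse, we may assume that $\Lambda=R$, by Lemma \ref{lemma:Rigid}(2) and Corollary \ref{corollary:Structure}. Let $X\inflation Y\deflation Z$ be a conflation in which $X$ and $Z$ have hulls. Then $Y\in\Lcg$, so Proposition \ref{proposition:Extension} gives a morphism $\varphi\colon Y\to V$ to an adelic module which is proper on $X$. The morphism $Y\to V\oplus H(Z)$ is proper. Indeed, the preimage of a compact set lies in $X+Q$ for a compact set $Q\subseteq Y$, and $\varphi$ is proper on $X+Q$. So $Y$ has a hull by Lemma \ref{lemma:Closed}.

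Every object of $\Lone$ is an iterated extension of a quasi-adelic module and of discrete modules $R/\fp$ with $F=\kappa(\fp)$ finite or global. Quasi-adelic modules, including the finite ones, have hulls. So let $F$ be global. Let $\Omega$ be the set of places of $F$ at which $R/\fp$ is unbounded, and let $\bA_\Omega$ be the restricted product of the $F_v$ for $v\in\Omega$. The field $F$ is discrete in its ad\`ele ring \cite[Chapter~IV, \S2]{Weil}, and the places outside $\Omega$ are non-archimedean with $R/\fp$ integral. Hence $R/\fp\to\bA_\Omega$ is proper. By unboundedness, each $F_v$ with $v\in\Omega$ is adelic over $R$. So an open submodule of $\bA_\Omega$ contains the dense subgroup $\bigoplus F_v$, and a compact submodule has zero image in every $F_v$. Thus $\bA_\Omega$ is adelic, and $R/\fp$ has a hull by Lemma \ref{lemma:Closed}.

The adjunction is Lemma \ref{lemma:Rigid}(1). For exactness, let $X\inflation Y\deflation Z$ be a conflation in $\Lone$ and let $h\colon Y\to V$ be the hull. Lemma \ref{lemma:Closed}, applied to $h(X)$, gives a conflation $W\inflation V\deflation V''$ in $\Lad$ such that $X\to W$ is an isogeny. Both maps $Y/X\to V/h(X)\to V''$ are isogenies as well. So this conflation is isomorphic to $H(X)\to H(Y)\to H(Z)$.
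\end{proof}

\begin{remark}
In particular, $\modone(\Lambda)$ is the category of discrete modules with a hull. So it does not depend on the choice of $R$.
\end{remark}

\section{\texorpdfstring{$K$}{K}-theory of locally compact modules over an arithmetic algebra}\label{section:KTheory}

We compute the invariants of $\Lone$, embed its derived category in that of $\LL$, and identify the quotient. The two theorems of the introduction then follow.

\subsection{\texorpdfstring{The localization $H\colon\Lone\to\Lad$}{The hull functor}}

Every $Y\in\LL$ has an injective morphism to a compact module. Indeed, a character $\chi$ of $Y$ gives a morphism $y\mapsto(\lambda\mapsto\chi(y\lambda))$ to the Pontryagin dual of $\Lambda$, and we take the product over a separating set of characters.

\begin{proposition}\label{proposition:First}
The sequence
\[\Dbinf(\LC)\to\Dbinf(\Lone)\xrightarrow{H}\Dbinf(\Lad)\]
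is exact. For every localizing invariant, $H$ induces an equivalence $K(\Lone)\simeq K(\Lad)$, with inverse induced by the inclusion.
\end{proposition}

\begin{proof}
An injective morphism out of a compact module is an inflation. So the first functor is fully faithful, by the preceding observation and Theorem \ref{theorem:Keller}(1).

The functor $H$ and the inclusion are exact, so their adjunction passes to derived categories. The counit is invertible, and hence $H$ is the Verdier quotient by its kernel. This kernel contains $\Db(\LC)$. For a module $M$, the unit $M\to H(M)$ is strict with compact kernel and cokernel, so its cone lies in $\Db(\LC)$. The same follows for bounded complexes by induction on their length. Therefore the kernel of $H$ is $\Db(\LC)$. Finally, $K(\LC)=0$ because $\LC$ has exact countable products.
\end{proof}

\subsection{\texorpdfstring{The embedding $\Db(\Lone)\to\Db(\LL)$}{An embedding}}

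\begin{proposition}\label{proposition:FullyFaithful}
The functors $\Db(\Lone)\to\Db(\Lcg)\to\Db(\LL)$ are fully faithful.
\end{proposition}

\begin{proof}
Let $X\inflation Y$ be an inflation with $X\in\Lone$ and $Y\in\Lcg$. By Theorem \ref{theorem:Hull} and Proposition \ref{proposition:Extension}, there is a morphism $Y\to V$ with $V$ adelic which is proper on $X$. Choose an injective morphism $Y\to C$ with $C$ compact. Then $V\oplus C\in\Lone$, and $X\to V\oplus C$ is proper and injective, hence an inflation. So Theorem \ref{theorem:Keller}(1) applies to the first functor.

Let $Y\deflation Z$ be a deflation with $Z\in\Lcg$, and let $U\subseteq Y$ be open and quasi-adelic. Its image $U'\subseteq Z$ is open and quasi-adelic, so $Z/U'$ is finitely generated. Adjoining lifts of finitely many generators to $U$ gives an open submodule of $Y$ which lies in $\Lcg$ and surjects onto $Z$. So Theorem \ref{theorem:Keller}(2) applies to the second functor.
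\end{proof}

\subsection{The equivalence of the quotients}

\begin{proposition}\label{proposition:Quotient}
The inclusion of the discrete modules induces an equivalence
\[\Phi\colon\Db(\Mod\Lambda)/\Db(\modone(\Lambda))\to\Db(\LL)/\Db(\Lone).\]
\end{proposition}

\begin{proof}
Write $\mathcal{Q}'$ for the source and $\mathcal{Q}$ for the target. Every bounded complex $M$ over $\LL$ has a subcomplex $U_M$ whose terms are open and quasi-adelic: choose $U^i_M$ inside the preimage of $U_M^{i+1}$, by descending induction on $i$. For a complex of discrete modules, we take $U_M=0$. The roofs \eqref{equation:Roof} make $\Psi(M)=M/U_M$ a functor from bounded complexes and chain maps to $\mathcal{Q}'$.

Let $f$ be a chain map whose cone lies in the essential image of $\Db(\Lone)$. The exact functor $\LL\to\Mod\Lambda/\modone(\Lambda)$ of Proposition \ref{proposition:Psi} kills $\Lone$, so it sends $f$ to a quasi-isomorphism. Thus the cone of the right arrow in \eqref{equation:Roof} has cohomology in $\modone(\Lambda)$. By Corollary \ref{corollary:Discrete}, $\Psi(f)$ is invertible. Since $\mathcal{Q}$ is the localization of the category of bounded complexes at such maps $f$, we obtain a functor $\Psi\colon\mathcal{Q}\to\mathcal{Q}'$.

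By construction, $\Psi\Phi\cong1$. The projections $M\to M/U_M$ are invertible in $\mathcal{Q}$, because $U_M$ has terms in $\Lone$. They are natural with respect to chain maps, and hence with respect to all morphisms of $\mathcal{Q}$. Therefore $1\cong\Phi\Psi$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{theorem:Main}}{Proof of the main theorem}}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
The inclusions form a commutative square
\[\xymatrix{
\Dbinf(\modone(\Lambda))\ar[r]\ar[d]&\Dbinf(\Mod\Lambda)\ar[d]\\
\Dbinf(\Lone)\ar[r]&\Dbinf(\LL).}\]
The horizontal functors are fully faithful by Corollary \ref{corollary:Discrete} and Proposition \ref{proposition:FullyFaithful}. The induced functor on their quotients is an equivalence by Proposition \ref{proposition:Quotient}. So $K$ takes the square to a bicartesian square. Since $\Mod\Lambda$ has exact countable sums, $K(\Mod\Lambda)=0$. We obtain a fiber sequence
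\[K(\modone(\Lambda))\to K(\Lone)\to K(\LL).\]
Proposition \ref{proposition:First} identifies the middle term with $K(\Lad)$, and the two maps with those in the statement.
\end{proof}

\begin{remark}
If the additive group of $\Lambda$ is finitely generated, take $R=\bZ$, $n=0$ and $S=\{1\}$. Then $\modone(\Lambda)=\smod\Lambda$, all blocks have type $0$, and $H=-\otimes_\bZ\bR$. The sequence becomes
\[K(\smod\Lambda)\to K(\smod(\Lambda\otimes_\bZ\bR))\to K(\LL),\]
which for orders is \cite[Theorem~1.1]{BHR}. For a semisimple $\bQ$-algebra, take $R=\bQ$ and $n=0$. Our adelic modules are then the adelic blocks of \cite{BHRIdele}, and we recover the fiber sequence of that paper. At the other extreme, let $F$ be a finitely generated field which is neither finite nor global. Then $\modone(F)=0$, so $K(\LCA_{F,\mathrm{ad}})\simeq K(\LCA_F)$.
\end{remark}

\subsection{\texorpdfstring{Proof of Theorem \ref{theorem:Explicit}}{Finitely generated rings}}

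We use Quillen's d\'evissage and localization theorems for abelian categories \cite[\S5]{Quillen}. They apply to non-connective $K$-theory here, since noetherian abelian categories have no negative $K$-groups \cite[Theorem~7]{Schlichting}.

\begin{proof}[Proof of Theorem \ref{theorem:Explicit}]
(1) We may take $R=P_n$ and $S=\{1\}$, as the additional places have $\Lambda\otimes_RF_v=0$. Then the blocks of type $n+1$ vanish. By Corollary \ref{corollary:Structure} and Lemmas \ref{lemma:Blocks} and \ref{lemma:Local}, every adelic module is functorially a finite sum of $\OO$-local modules, and morphisms are $\Lambda_\OO$-linear on the summands. Hence morphisms in $\Lad$ are strict, with adelic kernels and cokernels. So $\Lad$ is an abelian category with its usual exact structure, and all its objects have finite length.

A finitely generated $\Lambda\otimes_RF_v$-module, with its vector space topology, is adelic because $R$ is unbounded in $F_v$. This gives an exact functor
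\[\bigoplus_v\smod(\Lambda\otimes_RF_v)\to\Lad.\]
By d\'evissage, it suffices to show that it restricts to an equivalence on semisimple objects.

Let $V$ be a simple $\Lambda\otimes_RF_v$-module, and let $\fp$ be the prime underlying $v$. An element of $R\setminus\fp$ acts injectively, hence bijectively, on any subobject of $V$ in $\Lad$. Such a subobject is therefore a closed $\kappa(\fp)$-subspace, hence an $F_v$-subspace. Thus $V$ is simple in $\Lad$. The object $V$ determines $v$: the prime $\fp$ is its annihilator, and $|a|_v<1$ if and only if $a^kx\to0$ for all $x\in V$. Morphisms between modules belonging to the same $v$ are $F_v$-linear by continuity.

Conversely, let $V$ be simple in $\Lad$. It is $\OO$-local for some $\OO$, and simple over $\Lambda_\OO$. By Schur's lemma, the image $F$ of $R_\OO$ in $\End_\OO(V)$ is a domain. It has finite length over $\OO$, so it is a finite extension of a residue field $k$ of $\OO$. The field $k$ is $\bR$, $\mathbb{F}_p((u))$ or a finite extension of $\bQ_p$. Hence $F$ is a local field, and $V$ carries its vector space topology. The image of $R$ in $F$ is unbounded, as witnessed by the powers of $2$ or of $t_j$. Its fraction field is dense, because $\bQ$ or $\bZ[t_j^{\pm1}]$ has dense image in $k$, and $F$ is generated by $k$ and $R$. So $F=F_v$ for a place at infinity $v$, and $V$ is a simple $\Lambda\otimes_RF_v$-module.

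(2) Now let $\Lambda=R$ be any finitely generated commutative ring. Let $\mathcal{B}$ be the quotient of $\modone(R)$ by the finite modules. It is the direct sum, over $\fp\in X_1$, of the categories of $R_\fp$-modules of finite length. Localization and d\'evissage give $K(\mathcal{B})\simeq\bigoplus_{X_1}K(\kappa(\fp))$ and a fiber sequence
\[K(\modone(R))\to K(\mathcal{B})\xrightarrow{\partial}\bigoplus_{\fm\in X_0}\Sigma K(\kappa(\fm)).\]
The functor $H$ kills finite modules, so it factors through $\mathcal{B}$. By Theorem \ref{theorem:Main} and (1), $K(\LCA_R)$ is thus the pushout of
\[\bigoplus_{\fm\in X_0}\Sigma K(\kappa(\fm))\xleftarrow{\ \partial\ }\bigoplus_{\fp\in X_1}K(\kappa(\fp))\xrightarrow{\ H\ }\bigoplus_vK(F_v).\]
This is the required sequence.

(3) The first two terms in (2) are connective, so the third is too. Next we identify the map $H$ above. Fix $\fp\in X_1$. The set $\Omega$ of places at infinity with underlying prime $\fp$ is finite and nonempty. The ring $R/\fp$ has finite index in its normalization, which is the ring of $\Omega$-integers of $\kappa(\fp)$. The latter is discrete and cocompact in $\bA_\Omega=\prod_{v\in\Omega}F_v$, since a global field is so in its ad\`eles. A finitely generated $R/\fp$-module $N$ has a free submodule of finite index, so $N\to N\otimes_{R/\fp}\bA_\Omega$ is its hull. Hence $H$ is given on $K(\kappa(\fp))$ by extension of scalars to the fields $F_v$ with $v\in\Omega$.

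As the sets $\Omega$ are nonempty and pairwise disjoint, the first map in (2) is injective on $\pi_0$. Therefore
\[K_1(\LCA_R)\cong\coker\Big(\bigoplus_{\fp\in X_1}\kappa(\fp)^\times\to\bigoplus_{\fm\in X_0}\bZ\oplus\bigoplus_vF_v^\times\Big).\]
The first component is the divisor map \cite[\S7, Lemma~5.16]{Quillen}, up to a global sign which does not affect the cokernel. The second is the diagonal map at the algebraic places and is zero at the transcendental ones. This gives the formula.
\end{proof}

\begin{remark}
There are no transcendental places if $\dim R\leq1$. For $R=\bZ[t]$, they are given by sending $t$ to an element $\alpha$, transcendental over $\bQ$, which lies either in $\mathbb{C}$ or in some $\overline{\bQ}_p$ with $|\alpha|_p>1$. Here $\alpha$ is taken up to conjugation over $\bR$ or $\bQ_p$. So the second summand in Theorem \ref{theorem:Explicit}(3) already occurs for the affine line over $\bZ$.
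\end{remark}

\end{document}
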